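# Optimal control of the fundamental class, and undistorted translation-like actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Špakula proved that the fundamental class of every infinite finitely generated group bounds a 1-chain of linear growth. They interpreted this as a homological solution of Burnside's problem. We strengthen the theorem in two ways. First, we determine the optimal growth for every group: it is the isodiametric profile. Second, we prove that every infinite finitely generated group has a translation-like action of ℤ all of whose orbits are undistorted. This also strengthens Seward's solution of the geometric Burnside problem.

## 1. Introduction

Let $\Gamma$ be an infinite group with a finite symmetric generating set $S\not\ni1$ and word metric $d(x,y)=|x^{-1}y|$. Write $B(x,r)$ for closed balls, $B(r)=B(1,r)$, $V(r)=\#B(r)$ and $\langle x\rangle=1+|x|$. For an edge $e=\{x,y\}$ of the Cayley graph put $|e|=\max(|x|,|y|)$. Let $\partial A$ be the set of edges with exactly one endpoint in $A$. The *isodiametric profile* is
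$$D(r)=\max\{\#A/\#\partial A:\ \emptyset\ne A\subseteq B(r)\}.$$

A *control function* is a nondecreasing $f:[0,\infty)\to[1,\infty)$ with $f(2t+1)=O(f(t))$. A *1-chain* is an antisymmetric function $\psi$ on $\Gamma^2$ that vanishes when $d(x,y)$ is large. Its boundary is $\partial\psi(x)=\sum_y\psi(y,x)$. It is *$f$-controlled* if $\psi(x,y)=O(f(|x|))$. The group $H_0^f(\Gamma)$ consists of the functions that are $O(f(|x|))$, modulo boundaries of $f$-controlled 1-chains. The *fundamental class* $[\Gamma]$ is the class of the constant function 1.

A bijection $T$ of $\Gamma$ is *translation-like* if it has no finite orbit and $\sup_x d(x,Tx)<\infty$.

### Previous results

Block and Weinberger [BW] showed that $[\Gamma]$ bounds a bounded chain if and only if $\Gamma$ is nonamenable. Building on Żuk [Z], Nowak and Špakula [NS, Theorem 3.1] showed that linear control always suffices. They characterized vanishing of $[\Gamma]$ by a weighted isoperimetric inequality, a criterion recently generalized by Okuda and Shioya [OS]. They also showed that $D=O(f)$ is necessary for vanishing [NS, Proposition 5.4]. Sublinear control for certain wreath products follows from work of Erschler [E].

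Whyte [W] asked whether every infinite finitely generated group has a translation-like bijection. Seward [S] proved that it does, and Carrasco-Vargas [CV] obtained displacement at most 3. These theorems do not control the distortion of the orbits. The version with undistorted orbits is raised at the end of [NS, §3].

### New results

**Theorem A.** *Let $\Gamma$ be any infinite finitely generated group.*

1. *There is an integer-valued 1-chain $\psi$, supported on edges, such that*
$$\partial\psi=1,\qquad |\psi(e)|\le 10^6\,\#S\cdot D(6|e|).$$
*Conversely, every 1-chain supported on edges with $\partial\psi=1$ has $\max_{|e|\le r+1}|\psi(e)|\ge D(r)$.*
2. *For every control function $f$,*
$$[\Gamma]=0\text{ in }H_0^f(\Gamma)\iff D=O(f).$$
*More generally, for control functions $g\le f$, the map $H_0^g(\Gamma)\to H_0^f(\Gamma)$ is zero if and only if $gD=O(f)$.*
3. *Suppose that $\Gamma$ is not virtually cyclic and $f$ is a concave control function. Then $1/f(|x|)$ bounds a bounded 1-chain if and only if $D=O(f)$. In particular, $\sum_{x\in A}\langle x\rangle^{-1}\le C\,\#\partial A$ for all finite $A$.*

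One always has $D(r)\le2r+1$, and $D$ is bounded exactly when $\Gamma$ is nonamenable. So Theorem A contains both the linear bound of [NS] and the criterion of [BW] for groups, and it settles every intermediate case.

**Theorem B.** *Let $\Gamma$ be any infinite finitely generated group. Suppose $D(r)=O(r^\alpha)$ as $r\to\infty$, where $0\le\alpha\le1$; this always holds with $\alpha=1$. For every $\varepsilon>0$ there are a translation-like bijection $T$ and a constant $C$ such that*
$$d(T^mx,T^nx)\ \ge\ |m-n|-C\langle x\rangle^{\alpha+\varepsilon}\qquad(x\in\Gamma,\ m,n\in\mathbb Z).$$
*In particular, $\Gamma$ is partitioned into bi-infinite quasi-geodesics with a common multiplicative constant.*

For many groups the additive term can be removed.

**Theorem C.** *Suppose that $\Gamma$ is nonamenable, or contains a free subsemigroup of rank two, or is elementary amenable, or is virtually a direct product of two infinite groups. Then some translation-like $T$ satisfies $d(x,T^nx)\ge|n|$ for all $x$ and $n$.*

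Nowak and Špakula suggested obtaining a linear chain by copying $\sum n[n,n+1]$ onto each orbit. This works when the additive term is $O(\langle x\rangle)$, hence in Theorem C, and in Theorem B when $\alpha<1$. I do not know whether the additive term can be made linear, or removed, for every group.

### Growth facts

We use the following theorem of Breuillard, Green and Tao [BGT, Corollary 11.2]. For each $K$ there is $K'$ such that, if a finite set $A\supseteq B(K')$ satisfies $\#A^2\le K\#A$, then $\Gamma$ is virtually nilpotent. Taking $A$ to be a ball gives
$$V(2r)/V(r)\to\infty\quad\text{if $\Gamma$ is not virtually nilpotent.}\tag{1}$$
We also use the Bass–Guivarc'h theorem: a virtually nilpotent group has $V(r)\asymp r^k$ for an integer $k$, and $k\ge2$ unless the group is virtually cyclic. Neither fact is needed for Theorem A(1) or A(2).

Below, $c$ and $C$ are positive constants that may change from line to line.

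## 2. The optimal control

First note that
$$1/\#S\le D(r)\le2r+1.$$
For the lower bound take $A=\{1\}$. For the upper bound, fix a geodesic word of length $2\lfloor r\rfloor+1$. Read from any $x\in A\subseteq B(r)$, it must leave $A$. The exit edge and the exit time determine $x$.

Fix a finite set $A$. For $k\ge-1$ put
$$a_k=\#\{x\in A:2^k\le|x|<2^{k+1}\},\qquad b_k=\#\{e\in\partial A:2^k\le|e|<2^{k+1}\}.$$
We estimate $a_k$ in two ways. The first estimate is useful at scales where $D$ is much smaller than linear, and the second at all other scales.

**Lemma 1.** *Let $r=2^k\ge1$ and $K=2^q\ge2$. Then*
$$a_k\le D(3r)\sum_{j=k-1}^{k+1}\Big(b_j+\frac{2\#S}{r}a_j\Big),\tag{2}$$
$$a_k\le10Kr\sum_{j=k-1}^{k+q+2}b_j+\frac{V(2r)}{V(Kr)}\,(a_{k+q+1}+a_{k+q+2}).\tag{3}$$

*Proof.* Let $\phi$ be the continuous function that vanishes outside $(r/2,3r)$, equals 1 on $[r,2r]$, and is affine on the two remaining intervals. Put $\eta(x)=\phi(|x|)1_A(x)$. Applying the definition of $D$ to the sets $\{\eta>t\}$ and integrating over $t>0$ gives
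$$a_k\le\sum_x\eta(x)\le D(3r)\sum_{\text{edges }\{x,y\}}|\eta(x)-\eta(y)|.$$
A contributing edge has an endpoint $x\in A$ with $r/2<|x|<3r$. It contributes at most 1 if it lies in $\partial A$, and at most $2/r$ otherwise. This proves (2).

For (3) we combine the choice of an outward direction, as in [NS], with averaging over a ball, as in [CS]. Fix a geodesic $(g_i)_{|i|\le4Kr}$ with $g_0=1$, and a geodesic word for each $u\in B(Kr)$.

Let $x\in A$ with $r\le|x|<2r$. At least one of the paths $(xg_i)_{i\ge0}$ and $(xg_{-i})_{i\ge0}$ stays in $\{|y|\ge r/2\}$. Indeed, if $|xg_i|<r/2$ and $|xg_{-j}|<r/2$, then $i,j>r/2$, whereas $i+j=d(xg_i,xg_{-j})<r$. Choose such a direction for each $x$.

To the pair $(x,u)$ associate the path that follows this direction for $4Kr$ steps and then reads the word of $u$. It has at most $5Kr$ steps and stays in $\{r/2\le|y|<8Kr\}$. Its endpoint lies in $\{2Kr\le|y|<8Kr\}$.

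There are $a_kV(Kr)$ pairs $(x,u)$. A pair is determined by $x$ and the endpoint of its path. So at most $V(2r)(a_{k+q+1}+a_{k+q+2})$ of the paths end in $A$. Every other path exits $A$, and its pair is determined by $u$, the direction, the first exit time and the exit edge. Hence there are at most $V(Kr)\cdot2\cdot5Kr\sum_{j=k-1}^{k+q+2}b_j$ other pairs. This proves (3). ∎

**Proposition 2.** *Let $w$ be a control function. If $\Gamma$ is not virtually cyclic, we also allow $w$ to be the reciprocal of a concave control function. Then for all finite $A$,*
$$\sum_{x\in A}w(|x|)\le C\sum_{e\in\partial A}w(|e|)\,D(6|e|).\tag{4}$$
*For $w=1$ one can take $C=4\cdot10^5\,\#S$.*

*Proof.* Put $w_k=w(2^k)$, and choose $\Lambda\ge1$ with $\Lambda^{-1}\le w_{k+1}/w_k\le\Lambda$ for all $k\geq-1$. We first find $K=2^q$ such that, for all $r=2^k\ge1$,
$$w_k\,\frac{V(2r)}{V(Kr)}\le\frac15\min(w_{k+q+1},w_{k+q+2}).\tag{5}$$

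If $w$ is nondecreasing, take $K=16$. The ball $B(16r)$ contains five disjoint balls of radius $2r$, centred along a geodesic at spacing $5r$.

If $w=1/f$ with $f$ concave, then $f(4Kr)\le4Kf(r)$. So it suffices to have $V(Kr)\ge20K\,V(2r)$. By (1) and the Bass–Guivarc'h theorem, $V(Kr)\ge cK^2V(2r)$ with $c$ independent of $K$ and $r$. Thus any large $K$ works.

For each $k\ge0$, use (2) if $D(3r)\le r/(12\Lambda\#S)$, and use (3) and (5) otherwise. In both cases
$$w_ka_k\le120K\Lambda\,\#S\;w_kD(3\cdot2^k)\sum_{j=k-1}^{k+q+2}b_j+\frac16\sum_{j=k-1}^{k+1}w_ja_j+\frac15\sum_{j=k+q+1}^{k+q+2}w_ja_j.$$
Sum over $k$. All sums are finite, and $\frac36+\frac25=\frac9{10}$. Therefore
$$\sum_{k\ge0}w_ka_k\le1200K\Lambda\,\#S\sum_{k\ge0}w_kD(3\cdot2^k)\sum_{j=k-1}^{k+q+2}b_j.$$
An edge $e\in\partial A$ is counted for at most $q+4$ values of $k$. For these, $3\cdot2^k\le6|e|$ and $w_k\asymp w(|e|)$.

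This proves (4) apart from the term $x=1$. If $1\in A$, then $1\le a_0+b_0$, which accounts for that term. For $w=1$ we have $\Lambda=1$, $K=16$ and $q=4$, and the resulting constant is at most $(2\cdot1200\cdot16\cdot8+1)\#S$. ∎

**Proof of Theorem A.** We use the standard flow criterion (see [OS, Lemma 3.3]). Let $v$ be a function on vertices and $\kappa\ge0$ a function on edges, with
$$\Big|\sum_{x\in A}v(x)\Big|\le\sum_{e\in\partial A}\kappa(e)\quad\text{for all finite }A.$$
Then $v=\partial\psi$ for some $\psi$ supported on edges with $|\psi|\le\kappa$. If $v$ and $\kappa$ are integer-valued, $\psi$ can be chosen integer-valued. To see this, contract the complement of $B(n)$ to a point, apply the max-flow min-cut theorem with its integrality statement, and take a pointwise subsequential limit.

Taking $v=1$ and $\kappa(e)=\lceil4\cdot10^5\#S\,D(6|e|)\rceil$ gives the chain in part 1. The converse follows by summing $\partial\psi=1$ over a set realizing $D(r)$.

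Now let $w$ be as in Proposition 2 and let $h$ be a control function. If $wD=O(h)$, then (4) and the flow criterion show that every function that is $O(w(|x|))$ bounds an $h$-controlled chain.

Conversely, suppose $w(|x|)=\partial\psi(x)$ with $\psi$ $h$-controlled. For an integer $r\ge1$, take a set realizing $D(r)$ and translate it on the left by an element of length $2r$. The resulting set $A$ lies in $\{r\le|x|\le3r\}$, so
$$c\,w(r)\#A\le\sum_{x\in A}\partial\psi(x)=\sum_{x\in A,\ y\notin A}\psi(y,x)\le C\,h(r)\,\#\partial A.$$
The last inequality holds because each contributing pair lies within bounded distance of an edge of $\partial A$. Thus $wD=O(h)$.

Parts 2 and 3 are the cases $(w,h)=(1,f)$, $(g,f)$ and $(1/f,1)$. The last assertion of part 3 is (4) with $w(t)=1/(1+t)$. ∎

## 3. From covers to actions, and the proof of Theorem C

To construct an action, it is enough to cover $\Gamma$ by quasi-geodesics with bounded multiplicity.

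**Lemma 3.** *Let $\sigma_i:\mathbb Z\to\Gamma$, $i\in I$, be uniformly Lipschitz maps. Suppose that each vertex equals $\sigma_i(t)$ for at least one and at most $M$ pairs $(i,t)$. Suppose also that, for an integer $N\ge1$,*
$$d(\sigma_i(s),\sigma_i(t))\ge|s-t|/N-\kappa_i.$$
*Then there is a translation-like $T$ such that each orbit lies in the image of some $\sigma_i$ and satisfies $d(T^mx,T^nx)\ge|m-n|-\kappa_i$.*

*Proof.* Divide each $\{i\}\times\mathbb Z$ into blocks of $M$ consecutive positions. Any $n$ blocks cover at least $n$ vertices. By Hall's theorem for families of finite sets, we can mark one position in each block so that the marked positions have distinct images. For each vertex not yet represented, mark one of its positions as well.

The marked positions now correspond bijectively to $\Gamma$, and consecutive ones are less than $2M$ apart. Let $T_0$ send each marked position to the next one with the same $i$. Take $T=T_0^N$. ∎

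If the $\kappa_i$ are bounded, a further power of $T$ satisfies the conclusion of Theorem C.

**Proof of Theorem C.** *Nonamenable groups, and groups with a free subsemigroup.* There are bijections $a,b$ of bounded displacement such that, for every $x$, distinct positive words in $a,b$ (including the empty word) send $x$ to distinct points. For a free subsemigroup, use right multiplication by its generators. For a nonamenable group, use Whyte's theorem [W] that the free group of rank two acts freely on $\Gamma$ by bijections of bounded displacement.

Consider the directed graph with arcs $x\to a(x)$ and $x\to b(x)$. All in-degrees and out-degrees equal two, and a directed path is determined by its endpoints. At each vertex, independently and uniformly, choose one of the two bijections from incoming to outgoing arcs. This decomposes the arcs into bi-infinite paths, which together visit each vertex exactly twice.

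Choose $c>0$ with $V(cn)\le2^{n/8}$ for all $n$. Call a directed path with $n\ge n_0$ arcs *bad* if its endpoints are at word distance at most $cn$. Such a path is followed by the decomposition with probability $2^{1-n}$. This event depends only on the choices at its $n-1$ interior vertices.

At most $(n+1)2^{n/2}2^{n/8}$ bad paths of length $n$ pass through a given vertex. Indeed, one chooses the position of the vertex, then the shorter of the two portions of the path, and then the opposite endpoint.

Give each bad path of length $n$ the weight $2^{-3n/4}$. Choose $n_0\ge8$ with
$$\sum_{n\ge n_0}(n+1)2^{-n/8}\le1-2^{-1/8}.$$
Then the product of $(1-\text{weight})$ over the bad paths through any vertex is at least $2^{-1/8}$. Since $2^{1-n}\le2^{-3n/4}2^{-n/8}$, the asymmetric Lovász local lemma [AS, Lemma 5.1.1] applies to every finite family of bad paths. By compactness, some decomposition contains no bad path. Apply Lemma 3 with $\kappa_i=cn_0$.

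*Elementary amenable groups.* By Chou [Ch], such a group either contains a free subsemigroup of rank two or is virtually nilpotent. In the latter case a finite-index subgroup maps onto $\mathbb Z$. Hence some $g$ satisfies $|g^n|\ge|n|$ for all $n$, and we take $Tx=xg$.

*Products.* Let $H_1\times H_2$ have finite index in $\Gamma$, with both factors infinite. Take a bi-infinite geodesic $(g_t)$ in $H_1$ and a translation-like bijection $T_2$ of $H_2$ [S]. Choose $\tau:H_2\to\mathbb Z$ with $\tau\circ T_2=\tau+1$, and put
$$T(x,y)=\big(xg_{\tau(y)}^{-1}g_{\tau(y)+1},\,T_2y\big).$$
Then $T^n$ moves the first coordinate by exactly $|n|$. Copy $T$ onto the left cosets of $H_1\times H_2$ and pass to a power. ∎

In particular, Theorem B holds for virtually nilpotent groups. **From now on, $\Gamma$ is not virtually nilpotent.**

## 4. A random quasi-geodesic that rarely hits any given point

Call $\gamma:\mathbb Z\to\Gamma$ a *line* if
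$$|s-t|/48\le d(\gamma(s),\gamma(t))\le|s-t|\quad\text{for all }s,t.$$
We also write $\gamma$ for its image. A line has at most $96r+1$ points in any ball of radius $r$.

**Proposition 4.** *There is a random line $\gamma$ with $|\gamma(0)|\le C$ such that, for all $g\in\Gamma$,*
$$\mathbb P(g\in\gamma)\le C\,\frac{\langle g\rangle^5}{V(|g|/16)}.$$

*Proof.* Fix a geodesic word for every element of $\Gamma$. Let $[x,y]$ be the geodesic from $x$ to $y$ labelled by the word of $x^{-1}y$. By (1), there is a positive multiple $R$ of 12 such that $V(2r)\ge8000V(r)$ for all $r\ge R$. Put $r_j=2^jR$.

**Step 1: a random path.** For $j\ge0$, let $u_j^+,u_j^-$ be uniform on $B(r_j)$, all independent. Put $\xi_j=(u_j^+,u_j^-)$, $x_j^\pm=u_0^\pm\cdots u_j^\pm$ and $x_{-1}^\pm=1$. Define intervals of integers
$$I_j^+=[r_j-R,\ r_{j+1}-R],\qquad I_j^-=-I_j^+.$$
Define a 1-Lipschitz map $\pi:\mathbb Z\to\Gamma$ as follows. As $t$ moves away from 0 through $I_j^\pm$, the point $\pi(t)$ runs along $[x_{j-1}^\pm,x_j^\pm]$ at unit speed and then waits at $x_j^\pm$.

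For $j\ge2$ let
$$Y_j^\pm=\pi\Big(\bigcup_{i\le j-2}I_i^\pm\ \cup\ \bigcup_{i\le j}I_i^\mp\Big).$$
Let $E_j$ be the event that $d(\pi(I_j^\pm),Y_j^\pm)\le r_j/12$ for at least one sign. It depends only on $\xi_0,\dots,\xi_j$. Put $E_0=E_1=\emptyset$. We claim that
$$\mathbb P(E_j\mid\xi_0,\dots,\xi_{j-2})\le1/8.\tag{6}$$

Consider the sign $+$, and condition on all variables except $u_{j-1}^+$. This fixes $Y_j^+$, which is a path of length less than $3r_j$. Cover $Y_j^+$ by 37 balls of radius $r_j/12$, and cover $[1,u_j^+]$ by 13 such balls. If $d(\pi(I_j^+),Y_j^+)\le r_j/12$, then some centre $y$ of the first cover and some centre $v$ of the second satisfy
$$d(x_{j-2}^+u_{j-1}^+v,\ y)\le r_j/4=r_{j-2}.$$
For fixed $y$ and $v$, at most $V(r_{j-2})$ values of $u_{j-1}^+$ satisfy this. Summing over centres and signs bounds the probability in (6) by $962\,V(r_{j-2})/V(r_{j-1})\le1/8$.

**Step 2: avoiding all the $E_j$.** Call $(\xi_0,\dots,\xi_j)$ *good* if none of $E_0,\dots,E_j$ occurs and $\mathbb P(E_{j+1}\mid\xi_0,\dots,\xi_j)\le1/2$. The empty sequence is good.

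Suppose $(\xi_0,\dots,\xi_{j-1})$ is good. At most half of the values of $\xi_j$ cause $E_j$. By (6) and Markov's inequality, at most a quarter make the conditional probability of $E_{j+1}$ exceed $1/2$. So at least a quarter give a good extension.

Choose each $\xi_j$ in turn uniformly among the good extensions, and call the resulting law $\mathbb Q$. Under $\mathbb Q$ no $E_j$ occurs, and
$$\mathbb Q(F)\le4^{j+1}\,\mathbb P(F)\quad\text{if $F$ depends only on }\xi_0,\dots,\xi_j.\tag{7}$$
We work under $\mathbb Q$ from here on. Since $1\in Y_j^\pm$, we have $|\pi(t)|\ge|t|/24$ for $|t|>3R$.

Call a pair $s<t$ a *shortcut* if $48\,d(\pi(s),\pi(t))<t-s$. Call the intervals $[-3R,3R]$ and $I_{j-1}^\pm\cup I_j^\pm$ ($j\ge2$) *windows*.

Every shortcut lies in a window. Indeed, suppose $s<t$ lie in no common window. One of largest absolute value lies in some $I_j^\pm$ with $j\ge2$, and $\pi$ maps the other into $Y_j^\pm$. Hence $48\,d(\pi(s),\pi(t))>4r_j\ge t-s$.

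**Step 3: straightening.** Give a pair $s<t$ the cost $\min\{t-s,\ 48\,d(\pi(s),\pi(t))\}$. For $n>3R$, choose integers $-n=t_0<\dots<t_m=n$ minimizing the total cost of consecutive pairs. Subdividing a non-shortcut into unit steps does not increase the cost. So we may assume that every step is a unit step or a shortcut. We break ties by a fixed rule.

Let $\gamma_n$ be the concatenation of the pieces $[\pi(t_i),\pi(t_{i+1})]$. Each piece costs at least its length. A piece with an interior vertex comes from a shortcut, so it costs exactly 48 times its length.

Consider a subpath of $\gamma_n$ from $p$ to $q$, of length $\ell>0$. Extend it minimally to a union of consecutive pieces, running from $a=\pi(t_i)$ to $b=\pi(t_l)$. These pieces cost at least $48d(a,p)+\ell+48d(q,b)$. By minimality of the total cost, they cost at most
$$48d(a,b)\le48\big(d(a,p)+d(p,q)+d(q,b)\big).$$
Therefore $\ell\le48\,d(p,q)$.

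The step with $t_i\le0<t_{i+1}$ must lie in the window $[-3R,3R]$. So we can parametrize $\gamma_n$ by arc length with $|\gamma_n(0)|\le3R$. Both halves then have length at least $n/24-3R$.

**Step 4: hitting probabilities.** Every vertex of $\gamma_n$ lies on some $[\pi(s),\pi(t)]$ with $s,t$ in a common window. The central window gives only points of $B(9R)$.

A window $I_{j-1}^\pm\cup I_j^\pm$ gives points of $B(4r_j)$. Such a point is specified by the sign, $s$, $t$ and its position on the geodesic, for which there are at most $2(2r_j)^3$ choices. For each choice the point has the form $x_{j-2}^\pm v$, where $v$ depends only on $u_{j-1}^\pm$ and $u_j^\pm$. Because $u_{j-2}^\pm$ is uniform under $\mathbb P$, this point equals a given $g$ with $\mathbb P$-probability at most $1/V(r_j/4)$.

Using (7) and $4^{j+1}\le r_j^2$, we obtain for $|g|>16R$
$$\mathbb Q(g\in\gamma_n)\le\sum_{j:\ 4r_j\ge|g|}\frac{16r_j^5}{V(r_j/4)}\le\frac{|g|^5}{V(|g|/16)}.$$
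For the last inequality, each term is at most half the previous one, and the first has $r_j<|g|/2$.

Extend $\gamma_n$ to be constant beyond its endpoints. Its law lives on the compact space of 1-Lipschitz maps $\mathbb Z\to\Gamma$ sending 0 into $B(3R)$. Take a weak subsequential limit of these laws. By Step 3 it is supported on lines. The event $\{g\in\gamma\}$ is open, so the estimate passes to the limit. Enlarging $C$ covers $|g|\le16R$. ∎

By (1), for each fixed $0<\theta<1$,
$$\frac{r^5\,V(r^\theta)}{V(r/32)}=O(1/r)\qquad(r\ge1).\tag{8}$$
Indeed, there are at least $(1-\theta)\log_2r-6$ doublings between the two radii. As $r\to\infty$, each of them multiplies the volume by a factor tending to infinity.

## 5. Proof of Theorem B

We cover $\Gamma$ by finite paths and attach a random line to each. We then choose the lines to have bounded overlap, using the following lemma. Its proof is the inductive counting argument of Rosenfeld and Wanless–Wood; see [WW].

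**Lemma 5.** *Let $(X_i)_{i\in I}$ be countably many independent random subsets of $\Gamma$. Suppose that, for some $\rho>0$ and all $y$ and $i$,*
$$\lambda(y):=\sum_j\mathbb P(y\in X_j)\le C\langle y\rangle^{-\rho},\qquad\sum_{x\in X_i}\langle x\rangle^{-2}\le C\ \text{ almost surely}.$$
*Then there is $m$ such that, for every finite $J\subseteq I$, with positive probability no point lies in more than $m$ of the sets $X_j$, $j\in J$.*

*Proof.* Choose an integer $m\ge2/\rho$ with $C(2C)^m/m!\le1/2$. Let $Z(J)$ be the probability in question, so that $Z(\emptyset)=1$. We show by induction on $\#J$ that $Z(J\cup\{i\})\ge Z(J)/2$ for $i\notin J$.

Suppose the condition holds for $J$ but fails for $J\cup\{i\}$. Then there are $y\in X_i$ and an $m$-element set $M\subseteq J$ with $y\in X_j$ for all $j\in M$. The condition also holds for $J\setminus M$. By induction, $Z(J\setminus M)\le2^mZ(J)$. Independence gives
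$$Z(J)-Z(J\cup\{i\})\le2^mZ(J)\sum_y\mathbb P(y\in X_i)\frac{\lambda(y)^m}{m!}\le\frac{Z(J)}2.\qquad∎$$

Fix $0<\delta\le1/2$, and put $\beta=\alpha+\delta$ and $\theta=1-\delta/2$. Take $\delta$ so small that $\beta/\theta\le\alpha+\varepsilon$, and also $\beta<1$ if $\alpha<1$.

**Step 1: a cover by finite paths.** We construct a family of finite edge paths $W$, with $n_W$ vertices counted with repetition, such that:

- every vertex occurs at least once and at most $\#S+1$ times in the whole family;
- $n_W\asymp\langle x\rangle^\beta$ for every $x\in W$, with uniform constants.

Choose a maximal family of pairwise disjoint balls of the form $B(z,|z|/10)$, and let $U$ be their union. By maximality, $d(x,U)\le|x|/10$ for every $x$. For each $x\notin U$ choose a neighbour closer to $U$. Following these choices assigns every vertex to one of the balls. This partitions $\Gamma$ into connected cells $\Omega_z\supseteq B(z,|z|/10)$.

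If $x\in\Omega_z$, then $d(x,z)\le(|x|+|z|)/10$. So $\langle x\rangle\asymp\langle z\rangle$, and $\Omega_z$ is finite. By (1) the growth of $\Gamma$ is superpolynomial, so $\#\Omega_z\ge n_z:=\lceil c\langle z\rangle^\beta\rceil$ for a fixed $c>0$.

A depth-first tour of a spanning tree of $\Omega_z$ visits each of its vertices between 1 and $\#S+1$ times. Cut the tour into blocks of between $n_z$ and $2n_z$ consecutive vertices. These blocks are the paths $W$.

**Step 2: starting points for the lines.** For each $W$ we construct a random simple path $P_W$, of length at most $n_W$, from a vertex of $W$ to a vertex $z_W$. It will satisfy $\langle x\rangle\asymp\langle z_W\rangle$ for all $x\in W\cup P_W$, and
$$\sum_W\mathbb P(y\in P_W)\le C\langle y\rangle^{-\delta},\qquad\sum_W\mathbb P(z_W=y)\le C\langle y\rangle^{-1-\delta}.\tag{9}$$

Start at a uniformly random position of $W$. If $\alpha=1$, let $P_W$ consist of this one vertex. Then (9) follows from Step 1.

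If $\alpha<1$, Theorem A gives a chain $\psi$ supported on edges, with $\partial\psi=-1$ and $|\psi(x,y)|\le C\langle x\rangle^\alpha$. Let $\psi_+$ be its positive part, and put
$$\mu(x)=\sum_y\psi_+(x,y),\qquad p(x,y)=\psi_+(x,y)/\mu(x).$$
At every vertex the outflow exceeds the inflow by one. So $1\le\mu(x)\le C\langle x\rangle^\alpha$, the kernel $p$ is Markov, and $\mu p=\mu-\mathbf1$ as row vectors. It follows that
$$\sum_{t\ge0}(\mathbf1p^t)(y)\le\mu(y),\qquad(\mathbf1p^t)(y)\le(\mu p^t)(y)\le\Big(1-\frac1{\max_{B(y,t)}\mu}\Big)^t\mu(y).\tag{10}$$

Run this Markov chain for $n_W$ steps from the random starting vertex, and erase loops to obtain $P_W$. Since $\beta<1$, every vertex $y$ within distance $n_W$ of $W$ has $\langle y\rangle\asymp\langle x\rangle$ for $x\in W$. In particular, only paths $W$ with $n_W\asymp\langle y\rangle^\beta$ contribute to (9).

By (10), the first sum in (9) is at most $C\langle y\rangle^{-\beta}\mu(y)\le C\langle y\rangle^{-\delta}$. The second is at most
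$$C\sum_{c\langle y\rangle^\beta\le t\le C\langle y\rangle^\beta}(\mathbf1p^t)(y)\le C\langle y\rangle^{\alpha+\beta}\exp(-c\langle y\rangle^\delta).$$
This proves (9).

**Step 3: attaching lines.** Let $\gamma$ be the random line of Proposition 4. For large $|z|$, by (8),
$$\mathbb P\big(z\gamma\cap B(|z|^\theta)\ne\emptyset\big)\le C\,\frac{|z|^5V(|z|^\theta)}{V(|z|/32)}\le\frac12.$$
Fix $R_0$ such that this holds for $|z|\ge R_0$.

Given $P_W$, with endpoint $z_W=z$, let $\gamma_W$ have the law of $z\gamma$. If $|z|\ge R_0$, condition it to avoid $B(|z|^\theta)$; this at most doubles any probability. Make all choices independently for different $W$, and put $X_W=P_W\cup\gamma_W$.

By (9),
$$\sum_W\mathbb P(y\in\gamma_W)\le C\sum_z\langle z\rangle^{-1-\delta}\,\mathbb P(z^{-1}y\in\gamma).\tag{11}$$
Put $r=\langle y\rangle$. For $s\ge r$,
$$\sum_{|z|\le s}\mathbb P(z^{-1}y\in\gamma)\le\mathbb E\,\#(\gamma\cap B(2s))\le Cs.$$
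We split the right side of (11) according to $|z|$.

- The range $|z|\le r^\theta$ contributes $O(1/r)$, by Proposition 4 and (8).
- The range $r^\theta<|z|\le r$ contributes at most $Cr^{1-\theta(1+\delta)}\le Cr^{-\delta/4}$.
- For each $i\ge0$, the range $2^ir<|z|\le2^{i+1}r$ contributes at most $C(2^ir)^{-\delta}$.

Together with (9), this gives $\sum_W\mathbb P(y\in X_W)\le C\langle y\rangle^{-\delta/4}$.

We also have $\sum_{x\in X_W}\langle x\rangle^{-2}\le C$. For $\gamma_W$, this holds because a line has at most $96s+1$ points in $B(s)$. For $P_W$, it holds because $P_W$ has $O(\langle z_W\rangle^\beta)$ vertices, each with $\langle x\rangle\asymp\langle z_W\rangle$, and $\beta\le2$.

So Lemma 5 applies and gives an integer $m$. For each $W$ there are finitely many possible paths $P_W$. For each of these, consider the lines with $d(\gamma_W(0),z_W)\le C$ that satisfy the avoidance condition. They form a compact set under pointwise convergence. The condition that no point lies in more than $m$ of a given finite family of the $X_W$ is closed. By compactness, we can fix all the pairs $(P_W,\gamma_W)$ so that **no point lies in more than $m$ of the sets $X_W$**.

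**Step 4: the action.** For each $W$, form a closed walk based at $z_W$. It goes back along $P_W$, visits both ends of $W$ by moving along $W$, and returns along $W$ and $P_W$. Its length is $O(n_W)$, and it uses each position of $W$ and of $P_W$ at most three times.

Insert this walk between $\gamma_W(0)$ and $\gamma_W(1)$ to obtain $\sigma_W:\mathbb Z\to\Gamma$. The maps $\sigma_W$ are uniformly Lipschitz. By Steps 1 and 3, each vertex equals $\sigma_W(t)$ for at least one and boundedly many pairs $(W,t)$. Moreover $d(\sigma_W(t),\gamma_W(t))\le Cn_W$ for all $t$, so
$$d(\sigma_W(s),\sigma_W(t))\ge|s-t|/48-Cn_W.$$

By Step 2 and the avoidance condition, every $x$ in the image of $\sigma_W$ satisfies $\langle x\rangle\ge c\langle z_W\rangle^\theta$. Hence
$$n_W\le C\langle x\rangle^{\beta/\theta}\le C\langle x\rangle^{\alpha+\varepsilon}.$$
Lemma 3 now gives a translation-like $T$ with
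$$d(T^kx,T^nx)\ge|k-n|-C\langle x\rangle^{\alpha+\varepsilon}$$
for all $x\in\Gamma$ and $k,n\in\mathbb Z$. This proves Theorem B. ∎

## References

[AS] N. Alon, J. Spencer, *The Probabilistic Method*, Wiley.

[BW] J. Block, S. Weinberger, Aperiodic tilings, positive scalar curvature and amenability of spaces, *J. Amer. Math. Soc.* 5 (1992), 907–918.

[BGT] E. Breuillard, B. Green, T. Tao, The structure of approximate groups, *Publ. Math. IHÉS* 116 (2012), 115–221.

[CV] N. Carrasco-Vargas, Translation-like actions by ℤ, the subgroup membership problem, and Medvedev degrees of effective subshifts, arXiv:2303.14820.

[Ch] C. Chou, Elementary amenable groups, *Illinois J. Math.* 24 (1980), 396–407.

[CS] T. Coulhon, L. Saloff-Coste, Isopérimétrie pour les groupes et les variétés, *Rev. Mat. Iberoamericana* 9 (1993), 293–314.

[E] A. Erschler, On isoperimetric profiles of finitely generated groups, *Geom. Dedicata* 100 (2003), 157–171.

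[NS] P. W. Nowak, J. Špakula, Controlled coarse homology and isoperimetric inequalities, *J. Topol.* 3 (2010), 443–462; arXiv:0809.3286.

[OS] T. Okuda, T. Shioya, Boundary criterion in measured coarse geometry, arXiv:2612.10451.

[S] B. Seward, Burnside's Problem, spanning trees and tilings, *Geom. Topol.* 18 (2014), 179–210.

[WW] I. M. Wanless, D. R. Wood, A general framework for hypergraph coloring, *SIAM J. Discrete Math.* 36 (2022).

[W] K. Whyte, Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture, *Duke Math. J.* 99 (1999), 93–112.

[Z] A. Żuk, On an isoperimetric inequality for infinite finitely generated groups, *Topology* 39 (2000), 947–956.
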